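\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[arrow,matrix]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bC{\mathbb{C}}
\newcommand\bK{\mathbb{K}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cN{\mathcal{N}}
\newcommand\fp{\mathfrak{p}}
\newcommand\pt{\mathrm{pt}}
\newcommand\Tor{\operatorname{Tor}}

\begin{document}
\title[The K\"unneth Theorem for involutions]
{A short proof of the K\"unneth Theorem\\
in $\bZ/2$-equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenberg's K\"unneth Theorem for $G=\bZ/2$ concerns a two-component
refinement of equivariant $K$-theory, localized at a maximal ideal
$(I,p)$ of $R(G)$. For odd $p$, a transfer argument identifies the two
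components with the two eigenspaces of the involution on ordinary
$p$-local $K$-theory. This gives a short proof of the theorem, under a
weaker bootstrap hypothesis. For $p=2$, which the original statement
allows, the theorem is false, already for a point.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The K\"unneth formula of Atiyah \cite{At}, extended to $C^*$-algebras
by Schochet \cite{Sc}, relates the $K$-theory of a product to that of
its factors by a short exact sequence. When a compact group $G$ acts,
one would like a similar formula over the representation ring
$R=R(G)$. The spectral sequences of Hodgkin \cite{Ho} and of Rosenberg
and Schochet \cite{RS} serve this purpose for suitable connected Lie
groups, but not for finite groups. For $G$ of prime order, Phillips
\cite{Ph} recovered a short exact sequence by localizing at the primes
of $R$ with support $G$. When $G=\bZ/2$, the maximal ideals left over
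are $\fp=(I,p)$, where $I$ is the augmentation ideal and $p$ is a
prime number.

To treat these, Rosenberg \cite{Ro} combined $K^*_G$ with its twist by
the sign representation into an invariant $\bK^*_G$. His main result,
Theorem 4.4 of \cite{Ro}, asserts that there is a natural exact
sequence
\begin{multline}
\label{eq:spaces}
0\to \bK^*_G(X)_\fp\otimes_{R_\fp}\bK^*_G(Y)_\fp
\xrightarrow{\omega_\fp}\bK^*_G(X\times Y)_\fp\\
\to\Tor_1^{R_\fp}\bigl(\bK^*_G(X)_\fp,\bK^{*+1}_G(Y)_\fp\bigr)\to0,
\end{multline}
and likewise for $G$-$C^*$-algebras when one factor lies in an
equivariant bootstrap class. His proof goes through an induction over
$G$-cells, a bootstrap argument for $G$-algebras, the construction of
equivariant geometric resolutions, and a separate treatment of the
case of free modules. We make two observations.
\begin{enumerate}
\item For odd $p$ those equivariant steps can all be omitted.
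Forgetting the action is an isomorphism from $\bK^*_G(X)_\fp$ to
$K^*(X)\otimes\bZ_{(p)}$ that preserves products, so
\eqref{eq:spaces} is the ordinary K\"unneth sequence localized at $p$.
The same is true for algebras (Theorem \ref{thm:main}).
\item For $p=2$ the assertion is false (Proposition \ref{prop:two}).
Thus we prove Rosenberg's theorem for exactly those primes at which it
holds.
\end{enumerate}

The ingredients have a history. The transfer argument is classical;
the identities behind it belong to the Mackey functor structure of
equivariant $K$-theory, which Dell'Ambrogio \cite{DA} used to build an
integral K\"unneth spectral sequence. Rosenberg himself shows that
$K^*(X)_\fp$ is an extension of one component of his invariant by the
other \cite[Proposition 4.2]{Ro}. An additive splitting away from $2$
is contained in Meyer's description \cite[\S7]{Me} of the uniquely
divisible exact modules over K\"ohler's ring \cite{Ko}, and Meyer and
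Nadareishvili \cite{MNa} study the effect of inverting $|G|$ for every
finite group. Recently Izumi and Ohara \cite{IO} proved, by geometric
resolutions, a K\"unneth formula for the cyclotomic part of
$K_*^{\bZ/n}$; for $n=2$ this is the part that vanishes at the odd
primes considered here. We use none of these results. Our point is
that the splitting can be written down directly and multiplicatively,
and that no further equivariant argument is then required.

\section{Notation and two classical results}
\label{sec:classical}

Throughout, $G=\{1,g\}$, $R=\bZ[t]/(t^2-1)$, $I=(t-1)$, $J=(t+1)$, and
$\fp=(I,p)$. Algebras are separable $C^*$-algebras, and their tensor
products are minimal and carry the diagonal action. Spaces are second
countable, locally compact and Hausdorff, and
$K_G^{-n}(X)=K^G_n(C_0(X))$. All theories are $\bZ/2$-graded, and
$\otimes$ and $\Tor$ are graded by total degree. External products in
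$K$-theory are written $x\times y$.

If $p$ is odd, then $1+t\notin\fp$. Since $(1+t)(1-t)=0$, it follows
that $t=1$ in $R_\fp$, so $R_\fp=\bZ_{(p)}$. We let $t$ act as the
identity on ordinary $K$-groups, so that
$K_*(A)_\fp=K_*(A)\otimes\bZ_{(p)}$. For a $G$-algebra $A$, the
forgetful map
\[
r\colon K^G_*(A)\to K_*(A)
\]
is natural and $R$-linear, and it preserves external products. The
automorphism $g$ of $A$ induces an involution $g_*$ of $K_*(A)$.

\begin{lemma}[Transfer]
\label{lem:transfer}
Let $p$ be odd and let $A$ be a $G$-algebra. Then $r$ maps
$K^G_*(A)_\fp$ isomorphically onto the $+1$ eigenspace of $g_*$ in
$K_*(A)_\fp$.
\end{lemma}

\begin{proof}
We construct a natural map $\tau\colon K_*(A)\to K^G_*(A)$ and check
that
\begin{equation}
\label{eq:transfer}
r\tau=1+g_*,\qquad t\tau=\tau,\qquad g_*r=r,\qquad \tau r=1+t.
\end{equation}
Both theories are obtained from $K_0$ of unital algebras by adjoining
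units and suspending, so it suffices to do this in degree $0$ for
unital $A$.

In that case $K_0^G(A)$ is the Grothendieck group of pairs
$(M,\gamma)$, where $M$ is a finitely generated projective right
$A$-module and $\gamma$ is an additive involution of $M$ with
$\gamma(ma)=\gamma(m)g(a)$ \cite[\S11]{Bl}. The map $r$ forgets
$\gamma$, and $t$ replaces $\gamma$ by $-\gamma$. Also
$g_*[M]=[M^g]$, where $M^g$ is $M$ with $a$ acting as $g(a)$. Put
\[
\tau[M]=[M\oplus M^g,\sigma],\qquad \sigma(m,m')=(m',m).
\]
This is additive and commutes with extension of scalars along unital
$G$-homomorphisms. The first identity in \eqref{eq:transfer} is
clear. The second holds because $(m,m')\mapsto(m,-m')$ conjugates
$\sigma$ to $-\sigma$. For a pair $(M,\gamma)$, the map
$\gamma\colon M^g\to M$ is a module isomorphism, which gives the
third. The fourth comes from the isomorphism
\[
(M\oplus M^g,\sigma)\to(M,\gamma)\oplus(M,-\gamma),\qquad
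(m,m')\mapsto(m+\gamma m',\,m-\gamma m').
\]

By the second identity $\tau$ is $R$-linear, so we may localize at
$\fp$. There $\tau r=2$ is invertible, so $r$ is injective. Its image
is fixed by $g_*$, and any $z$ fixed by $g_*$ equals
$r(\frac12\tau z)$.
\end{proof}

The second result involves no group action. Let $\cN$ be the smallest
class of separable nuclear algebras that contains $\bC$ and is closed
under countable inductive limits, $KK$-equivalence, and the
two-out-of-three rule for extensions. It contains all separable type I
algebras, in particular the commutative ones, and it is closed under
Morita equivalence and under crossed products by $\bZ$ and $\bR$
\cite[22.3.4--22.3.5]{Bl}.

\begin{theorem}[{Schochet \cite{Sc}; see \cite[Theorem 23.1.3]{Bl}}]
\label{thm:Schochet}
For $A$ separable and $B\in\cN$ there is a natural exact sequence
\[
0\to K_*(A)\otimes K_*(B)\xrightarrow{\times}K_*(A\otimes B)
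\to\Tor_1^{\bZ}\bigl(K_*(A),K_{*+1}(B)\bigr)\to0.
\]
\end{theorem}

This is a textbook theorem, but we recall the usual proof for
completeness.

\begin{proof}
Suppose first that $K_*(A)$ is free. As functors of nuclear $B$, the
source and target of $\times$ respect $KK$-equivalences and inductive
limits and have six-term exact sequences, compatibly with $\times$.
They agree for $B=\bC$, so by the Five Lemma they agree on $\cN$.

In general, homogeneous generators of $K_*(A)$ define a $KK$-morphism
$F\to A$, where $F$ is a countable sum of copies of $\bC$ and
$C_0(\bR)$. Complete it to an exact triangle $E\to F\to A$ in the
triangulated category $KK$ \cite{MN}. Then $K_*(E)\to K_*(F)$ is a
free resolution of $K_*(A)$. Tensor the triangle with $B$. By the
first case, the map $K_*(E\otimes B)\to K_*(F\otimes B)$ in the long
exact sequence has cokernel $K_*(A)\otimes K_*(B)$ and kernel
$\Tor_1^\bZ(K_*(A),K_*(B))$. This gives the sequence, naturally in
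$B$. Any map $A\to A'$ lifts to $F\to F'$, and hence to a map of
triangles, which gives naturality in $A$ and independence of choices.
\end{proof}

Rosenberg's bootstrap class $\cC_G$ is generated from the separable
type I $G$-algebras by the two-out-of-three rule, equivariant
inductive limits, equivariant Morita equivalence, crossed products by
actions of $\bZ$ or $\bR$ commuting with $G$, and exterior
equivalence. The last operation does not change the underlying
algebra, and the others preserve $\cN$. Hence \emph{the underlying
algebra of every member of $\cC_G$ lies in $\cN$}.

\section{The finer invariant and the forgetful map}
\label{sec:invariant}

Let $V$ be the real sign representation of $G$, and put
$K_*^{G,-}(A)=K_*^G(A\otimes C_0(V))$. With the grading used in
\cite[\S4]{Ro}, Rosenberg's invariant is
\[
\bK^G_n(A)=K^G_n(A)\oplus K^{G,-}_{n+1}(A)
=K_n^G(A)\oplus K_n^G(A\otimes C_0(W)),\qquad W=V\oplus\bR,
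\]
and $\bK_G^{-n}(X)=\bK^G_n(C_0(X))$. (He also records two maps between
the summands, but these do not enter the K\"unneth sequence.)

Fix a generator $b$ of $K_0(C_0(W))\cong\bZ$. By Bott periodicity,
$z\mapsto z\times b$ is an isomorphism
$K_*(A)\to K_*(A\otimes C_0(W))$. Since $g$ acts on the plane $W$ as a
reflection, $g_*b=-b$, and therefore
\begin{equation}
\label{eq:sign}
g_*(z\times b)=-(g_*z)\times b.
\end{equation}
For $i=0,1,2$, write $W^i$ for the sum of $i$ copies of $W$ and $b^i$
for the $i$-fold external power of $b$.

The representation $W^2\cong W\otimes\bC$ is complex. Equivariant Bott
periodicity (\cite[Proposition 3.2]{Se}, \cite[Theorem 20.3.2]{Bl})
thus provides a class $\beta\in K_0^G(C_0(W^2))$ such that
$u\mapsto u\times\beta$ is an isomorphism
$K_*^G(A)\to K_*^G(A\otimes C_0(W^2))$ for every $A$, and such that
$r(\beta)$ generates $K_0(C_0(W^2))$. We choose its sign so that
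$r(\beta)=b^2$. The pairing
\[
\omega\colon\bK_*^G(A)\otimes_R\bK_*^G(B)\to\bK_*^G(A\otimes B)
\]
is the external product followed by periodicity. Explicitly, for
$i,j\in\{0,1\}$ let
\begin{equation}
\label{eq:xy}
x\in K_*^G(A\otimes C_0(W^i)),\qquad y\in K_*^G(B\otimes C_0(W^j)),
\end{equation}
and regard $x\times y$ as a class for
$A\otimes B\otimes C_0(W^{i+j})$. Then $\omega(x\otimes y)=x\times y$
if $i+j\le1$, and $\omega(x\otimes y)\times\beta=x\times y$ if
$i=j=1$. (The other sign of $\beta$ would only compose $\omega$ with
an automorphism of its source.)

Now forget the action on both summands. That is, define a natural,
degree-preserving, $R$-linear map
\[
\rho\colon\bK_*^G(A)\to K_*(A)\qquad\text{by}\qquad
r(x)=\rho(x)\times b^i
\]
for $x$ as in \eqref{eq:xy}.

\begin{proposition}
\label{prop:rho}
Let $A$ and $B$ be $G$-algebras.
\begin{enumerate}
\item For $x\in\bK_*^G(A)$ and $y\in\bK_*^G(B)$, we have
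$\rho(\omega(x\otimes y))=\rho(x)\times\rho(y)$.
\item If $p$ is odd, then
$\rho_\fp\colon\bK_*^G(A)_\fp\to K_*(A)_\fp$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $x$ and $y$ as in \eqref{eq:xy}. Since $r$ preserves products
and $b$ has even degree,
\[
r(x\times y)=\rho(x)\times\rho(y)\times b^{i+j}.
\]
For $i+j\le1$ this is the assertion. For $i=j=1$, put
$u=\omega(x\otimes y)$. The left side is then
$r(u\times\beta)=\rho(u)\times b^2$, and we cancel $b^2$.

(2) By Lemma \ref{lem:transfer}, $\rho_\fp$ maps the first summand
isomorphically onto the $+1$ eigenspace of $g_*$ in $K_*(A)_\fp$. By
the same lemma for $A\otimes C_0(W)$, together with \eqref{eq:sign},
it maps the second summand isomorphically onto the $-1$ eigenspace.
As $2$ is invertible, $K_*(A)_\fp$ is the direct sum of these two
eigenspaces.
\end{proof}

\section{The main theorem and the prime 2}
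\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $\fp=(I,p)$ with $p$ an odd prime. Let $A$ and $B$ be separable
$G$-$C^*$-algebras, and suppose that the underlying algebra of $B$
lies in $\cN$, as it does if $B\in\cC_G$. Then there is a natural
exact sequence of $\bZ/2$-graded $R_\fp$-modules
\begin{multline*}
0\to \bK_*^G(A)_\fp\otimes_{R_\fp}\bK_*^G(B)_\fp
\xrightarrow{\omega_\fp}\bK_*^G(A\otimes B)_\fp\\
\to\Tor_1^{R_\fp}\bigl(\bK_*^G(A)_\fp,\bK_{*+1}^G(B)_\fp\bigr)\to0.
\end{multline*}
In particular, there is a natural exact sequence \eqref{eq:spaces} for
all second countable locally compact $G$-spaces $X$ and $Y$.
\end{theorem}

\begin{proof}
Tensor the sequence of Theorem \ref{thm:Schochet} with
$\bZ_{(p)}=R_\fp$. Localization is exact and commutes with $\otimes$
and $\Tor$, so we obtain a natural exact sequence
\[
0\to K_*(A)_\fp\otimes_{R_\fp}K_*(B)_\fp
\xrightarrow{\times}K_*(A\otimes B)_\fp
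\to\Tor_1^{R_\fp}\bigl(K_*(A)_\fp,K_{*+1}(B)_\fp\bigr)\to0.
\]
By Proposition \ref{prop:rho}, the square
\[
\xymatrix{
\bK_*^G(A)_\fp\otimes_{R_\fp}\bK_*^G(B)_\fp
\ar[r]^-{\omega_\fp}\ar[d]_{\rho_\fp\otimes\rho_\fp}^{\cong}
&\bK_*^G(A\otimes B)_\fp\ar[d]^{\rho_\fp}_{\cong}\\
K_*(A)_\fp\otimes_{R_\fp}K_*(B)_\fp\ar[r]^-{\times}
&K_*(A\otimes B)_\fp}
\]
commutes and its vertical maps are natural isomorphisms. The same
isomorphisms $\rho_\fp$ identify the $\Tor$ terms. For spaces, take
$A=C_0(X)$ and $B=C_0(Y)$.
\end{proof}

\begin{remark}
The proof shows why $K_*^G$ alone cannot satisfy such a formula at
$\fp$. It sees only the $+1$ eigenspace of $g_*$, whereas a product of
two classes in the $-1$ eigenspaces is also invariant. Note too that
for trivial actions Theorem \ref{thm:main} is precisely the $p$-local
form of Theorem \ref{thm:Schochet}, so every proof must contain that
much.
\end{remark}

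It remains to show that the restriction on $p$ is necessary.

\begin{proposition}
\label{prop:two}
Let $\fp=(I,2)$ and $X=Y=\pt$. Then there is no exact sequence
\eqref{eq:spaces}, whatever maps or gradings are used.
\end{proposition}

\begin{proof}
Identify $V$ with $(-1,1)$. The pair $([-1,1],\{\pm1\})$ gives an
exact sequence
\[
0\to K^0_G(V)\to R\to\bZ\to K^1_G(V)\to0
\]
whose middle map is the augmentation. So $K_G^0(V)=I\cong R/J$ and
$K_G^1(V)=0$, in agreement with \cite[Examples 3.2]{Ro}. Ignoring the
grading, $M=\bK_G^*(\pt)$ is therefore $R\oplus R/J$, and
$M\otimes_RM\cong R\oplus(R/J)^3$.

The ring $\bZ_{(2)}[t]/(t^2-1)$ is local, so it equals $R_\fp$, and
$(R/J)_\fp\cong\bZ_{(2)}$. Thus $M_\fp\otimes_{R_\fp}M_\fp$ is free of
rank $5$ over $\bZ_{(2)}$, while $\bK_G^*(X\times Y)_\fp=M_\fp$ is
free of rank $3$. The former cannot embed in the latter.
\end{proof}

\begin{remark}
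The argument in \cite{Ro} uses that $1-t$ vanishes in $R_\fp$ and that
$R_\fp$ is a principal ideal domain. Both facts hold for odd $p$, but
at $(I,2)$ the elements $1-t$ and $1+t$ are nonzero and have product
zero. At this ideal one needs a formula of a different kind, such as
the spectral sequence of \cite{DA}.
\end{remark}

\end{document}
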